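# Integrability and Dynamical Symmetry of Quantum Dots with Polynomial Traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all real polynomial potentials which can be added to the Kepler problem, in any dimension, without destroying complete integrability. No symmetry is assumed, and the conserved quantities may be algebraic, or polynomials of any degree in the momenta. Either the system separates in spherical, parabolic or prolate spheroidal coordinates, or the trap is an oscillator with frequencies $\omega$ and $2\omega$, with a constant force along its stiff directions. In three dimensions the second family is the 1:2:2 oscillator in a transverse electric field. It has no axial symmetry, yet it carries a quadratic and a quartic Runge-Lenz-type integral.

## I. Introduction

The relative motion in a two-electron quantum dot, like the motion of a trapped electron around a charged impurity, is governed by a perturbed Kepler Hamiltonian,
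$$H=\tfrac12p^2-\frac ar+V(\mathbf r),\qquad a\neq0. \tag{1.1}$$
If $V$ has a symmetry axis, a constant magnetic field along it only adds $\frac12\omega_L^2\rho^2$ to $V$, up to a uniform rotation.

For an axially symmetric oscillator with $\tau=\omega_z/\omega_\rho$, the problem separates when $\tau=1$ or $2$, and has a quartic integral when $\tau=1/2$ [1–5]. Zhang, Zou, Horvathy and Gibbons [1] placed the case $\tau=2$ in an infinite tower of potentials separable in parabolic coordinates. Dunajski, Maciejewski and Przybylska [6] proved that no other $\tau$ is integrable, even with meromorphic integrals. Beims and Gallas [7] gave integrable cases of hydrogen in combined magnetic, electric and van der Waals fields. Szumiński and Maciejewski [8] obtained necessary conditions in the plane, for two homogeneous terms and a gyroscopic coupling.

These works concern particular traps, or integrals of particular order. Here $V$ is an arbitrary real polynomial on $\mathbb R^n$, $n\ge2$. We call $H$ *integrable* if it has $n$ independent first integrals in involution, each of which is either algebraic in $(\mathbf r,\mathbf p)$, or polynomial in $\mathbf p$ with coefficients smooth for $r\ne0$.

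**Theorem.** *The Hamiltonian (1.1) is integrable if and only if $V$ belongs, up to an additive constant, to one of two families.*

**(A)** *For a polynomial $f$, a number $\gamma$ and a vector $\mathbf c$ with $(\gamma,\mathbf c)\neq0$,*
$$V=\frac{f(u)-f(v)}{u-v},\qquad u+v=\gamma r^2+2\,\mathbf c\cdot\mathbf r,\qquad uv=(\mathbf c\cdot\mathbf r)^2-c^2r^2. \tag{1.2}$$

**(B)** *For an orthogonal splitting $\mathbf r=(\mathbf x,\mathbf y)\in X\oplus Y$ with $2\le\dim Y\le n-1$, a number $\kappa\ne0$ and a vector $\mathbf E\in Y$,*
$$V=\frac\kappa2\,(x^2+4y^2)-\mathbf E\cdot\mathbf y. \tag{1.3}$$

Family (A) is classical. For $n=3$ and $\mathbf E=0$, family (B) is the case $\tau=1/2$. Its integrability for $\mathbf E\ne0$ appears to be new, as does the completeness of the list.

Sections II and III construct the integrals, and Sections IV–VI prove that nothing else is integrable. The use of complex holonomy and of lowest-order terms goes back to Ziglin [9], and underlies the theory of Morales, Ramis and Simó [10]. The idea of working at a real extremum of a homogeneous potential is taken from Combot [11]. Our additional tool is the holonomy around the Coulomb centre, whose generator at high energy determines the whole of $V$.

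## II. Classical separability

Let $\mathbf A=p^2\mathbf r-(\mathbf r\cdot\mathbf p)\mathbf p-a\mathbf r/r$ be the Runge-Lenz vector. Following Benenti [12], consider
$$\mathsf J=\gamma\,\mathbf r\mathbf r^T+\mathbf c\mathbf r^T+\mathbf r\mathbf c^T,\qquad \mathsf K=(u+v)\,1-\mathsf J.$$
The functions $u,v$ are eigenvalues of $\mathsf J$. Differentiating them shows that $\nabla u,\nabla v$ are corresponding eigenvectors.

The Kepler integral $\gamma L^2+2\mathbf c\cdot\mathbf A=\mathbf p^T\mathsf K\mathbf p-2a\,\mathbf c\cdot\mathbf r/r$ now has time derivative $-2\mathbf p^T\mathsf K\nabla V$. The polynomial $k=vV-f(v)=uV-f(u)$ satisfies $\partial_uk=v\,\partial_uV$ and $\partial_vk=u\,\partial_vV$, that is, $\nabla k=\mathsf K\nabla V$. Hence
$$K=\gamma L^2+2\,\mathbf c\cdot\mathbf A+2k$$
is conserved.

On a factor $\mathbb R^m$, the squared angular momenta in the nested subspaces $\mathbb R^2\subset\dots\subset\mathbb R^m$ form a *chain* of $m-1$ independent functions in involution, which commute with every $O(m)$-invariant function. Together with $H$ and $K$, the chain of the hyperplane orthogonal to $\mathbf c$ (any hyperplane if $\mathbf c=0$) gives $n$ integrals in involution. They are independent because $u\neq v$. So family (A) is integrable.

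• For $\gamma=0$ and a unit vector $\mathbf c$, we have $u,v=z\pm r$ with $z=\mathbf c\cdot\mathbf r$. The coordinates are parabolic, and $V$ is a combination of
$$P_j=\frac{(z+r)^{j+1}-(z-r)^{j+1}}{2^{j+1}\,r}. \tag{2.1}$$
This is the polynomial tower of [1].

• For $\gamma=1$ the coordinates are prolate spheroidal with foci $0$ and $-2\mathbf c$, or spherical if $\mathbf c=0$. Then $V$ is a combination of
$$S_j=\frac{u^{j+1}-v^{j+1}}{u-v}=r^{2j}+2j\,r^{2j-2}\,\mathbf c\cdot\mathbf r+\dots \tag{2.2}$$
The case $\mathbf c\neq0$ is missing from the list in [1].

## III. The 1/2 case in an electric field

For the potential (1.3), put $\boldsymbol\pi=\dot{\mathbf y}$, $D=\mathbf r\cdot\mathbf p$ and
$$\mathbf B=\beta\,\mathbf y-D\boldsymbol\pi+\tfrac12r^2\mathbf E,\qquad \beta=p^2-\frac ar-\kappa x^2-\tfrac12\mathbf E\cdot\mathbf y,$$
$$\ell=|\mathbf y\wedge\boldsymbol\pi|^2,\qquad w=|\mathbf y\wedge\mathbf E|^2,\qquad \Omega=|\mathbf r\wedge\mathbf p\wedge\mathbf E|^2,$$
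$$m_1=(\mathbf y\wedge\boldsymbol\pi)\cdot(\mathbf y\wedge\mathbf E),\qquad m_2=(\mathbf y\wedge\boldsymbol\pi)\cdot(\boldsymbol\pi\wedge\mathbf E).$$

**Proposition 1.** *Family (B) is integrable. It has the commuting integrals*
$$K=\mathbf E\cdot\mathbf B-2\kappa\ell, \tag{3.1}$$
$$J=B^2+(4\kappa r^2-2H)\,\ell-Dm_1+2r^2m_2-\tfrac14r^2w+\frac{\Omega}{4\kappa}. \tag{3.2}$$

*Proof.* The equations of motion give
$$\dot D=\beta-4\kappa y^2+\tfrac32\mathbf E\cdot\mathbf y,$$
$$\dot{\mathbf B}=\big(\tfrac32\mathbf E\cdot\boldsymbol\pi-4\kappa\,\mathbf y\cdot\boldsymbol\pi\big)\mathbf y+\big(4\kappa y^2-\tfrac32\mathbf E\cdot\mathbf y\big)\boldsymbol\pi,$$
$$\dot\ell=2m_1,\qquad \dot m_1=m_2+w,\qquad \dot m_2=\tfrac12\dot w-\Big(\frac a{r^3}+4\kappa\Big)m_1,$$
$$\dot\Omega=-3\kappa\big(x^2\dot w-2(\mathbf x\cdot\dot{\mathbf x})w\big).$$
Thus $\mathbf E\cdot\dot{\mathbf B}=4\kappa m_1$, so $\dot K=0$. Also
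$$\frac{d}{dt}B^2=(3\beta+4\kappa r^2)m_1-3Dm_2-8\kappa D\ell.$$
The derivative of the first four terms of $J$ is therefore
$$\Big(3\beta+4\kappa r^2-4H-\dot D-\frac{2a}r\Big)m_1-Dw+r^2\dot w=\tfrac32(\mathbf E\cdot\mathbf y)\,m_1-Dw+r^2\dot w.$$
By the identity $2(\mathbf E\cdot\mathbf y)m_1=2(\mathbf y\cdot\boldsymbol\pi)w-y^2\dot w$, this equals $\frac14\frac d{dt}(r^2w)-\dot\Omega/4\kappa$. Hence $\dot J=0$.

Let $\mathbf E\ne0$, and let $Y'$ be the orthogonal complement of $\mathbf E$ in $Y$. The functions $H,K,J$ are invariant under $O(X)\times O(Y')$.

To prove $\{K,J\}=0$, choose parameters for which there is an equilibrium on the $\mathbf E$ axis, at distance $r_0$, with $0<\nu=a/r_0^3<2\kappa$. These form an open set. The squared frequencies are $\kappa+\nu$, $4\kappa+\nu$ and $4\kappa-2\nu$, and for a dense subset of these parameters the three frequencies are rationally independent.

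We use the standard properties of the Birkhoff normal form [13]. An equivariant formal canonical transformation makes $H$ commute with its quadratic part, and every formal integral then commutes with that quadratic part as well. By rational independence, $K$ and $J$ commute with each of the three partial oscillator energies. Being invariant, they are series in these energies and in the squared angular momenta of $X$ and $Y'$, which are all in involution. So $\{K,J\}=0$ for these parameters. Since the bracket is polynomial in $a,\kappa^{\pm1},\mathbf E$, it vanishes identically.

For $\mathbf p=0$ and $r\to0$, the functions $H,K,J$ behave as $-a/r$, $-a\,\mathbf E\cdot\mathbf y/r$ and $a^2y^2/r^2$. They are thus independent in the three radial variables. The chains of $X$ and $Y'$ supply the remaining $n-3$ integrals. For $\mathbf E=0$, use $H$, $J$ and the chains of $X$ and $Y$. ∎

For $n=3$ and $\mathbf E=0$, the function $J+2H\ell$ is the quartic integral of [4,5].

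## IV. High-energy orbits near the Coulomb centre

From now on $H$ is assumed integrable.

### A. Rational integrals

Let $\mathcal F$ be the field of first integrals which are rational in $(\mathbf r,r,\mathbf p)$, with complex coefficients, and even in $\mathbf p$.

**Lemma 1.** *At a generic point, the common kernel of the differentials $dF$, $F\in\mathcal F$, is isotropic.*

*Proof.* The coefficients of the minimal polynomial of an algebraic integral $I$ are rational integrals. By time reversal, every rational integral solves a quadratic equation over $\mathcal F$. So $dI$ lies in the span of the $dF$, and the lemma follows for algebraic integrals. It remains to show that an integral $I=\sum I_j$, with $I_j$ homogeneous of degree $j$ in $\mathbf p$, is rational.

Let $\mathcal R=\mathbb C[\mathbf r,r^{\pm1},\log r]$. A function which is smooth for $r\ne0$ and has its gradient in $\mathcal R$ belongs to $\mathcal R$. Indeed, radial integration reduces the claim to a function on the unit sphere. That function has a polynomial Laplacian, so it is a finite sum of spherical harmonics.

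The conservation law reads $\mathbf p\cdot\partial_{\mathbf r}I_j=\nabla(V-a/r)\cdot\partial_{\mathbf p}I_{j+2}$. As for any Killing equation in flat space, the derivatives of order $j+1$ of the coefficients of $I_j$ are linear combinations of derivatives of the right side. By descending induction,
$$I=\sum_{m\le M}I^{(m)}\log^mr,\qquad I^{(m)}\in\mathbb C[\mathbf r,r^{\pm1},\mathbf p],\quad I^{(M)}\neq0.$$
If $M\ge1$, then $I^{(M)}$ is conserved and
$$\dot I^{(M-1)}=-MI^{(M)}\,\dot r/r. \tag{4.1}$$

In the time $s$ defined by $dt=r\,ds$, the variables $\mathbf r$, $r$, $r\mathbf p$, $\mathbf r\cdot\mathbf p$, $\mathbf A$ and the Kepler energy obey a polynomial system. For $V=0$ and a generic orbit, $r(s)$ is a constant plus a trigonometric or hyperbolic cosine, and has complex zeros. If we shrink the orbit by the Kepler scaling, $V$ becomes a small perturbation. So a zero of $r(s)$ persists for an open set of initial data, and $\mathbf r,\mathbf p$ are meromorphic there.

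On such an orbit with $I^{(M)}\ne0$, equation (4.1) equates the derivative of a meromorphic function of $s$ to a function with non-zero residue. This is impossible, so $M=0$. ∎

### B. Two return maps

Write $V=V_1+\dots+V_d$ in homogeneous parts, with $V_d\neq0$. Potentials of degree at most one belong to (A), so let $d\ge2$.

The substitution $(V,a,\mathbf p)\to(-V,-a,i\mathbf p)$ preserves the conclusion of Lemma 1, and so does a rescaling of time. We may therefore assume that the restriction $U$ of $V_d$ to the unit sphere has maximum $\frac12$, attained at a point $\mathbf e$. Put $z=\mathbf e\cdot\mathbf r$.

The scaling $\mathbf r\to\mathbf r/\epsilon$, $\mathbf p\to\mathbf p/\epsilon^{d/2}$ turns the energy level $H=\frac12\epsilon^{-d}$ into
$$\tfrac12p^2+V_\epsilon-\frac\alpha r=\tfrac12,\qquad V_\epsilon=\sum_j\epsilon^{d-j}V_j,\qquad \alpha=a\epsilon^{d+1}. \tag{4.2}$$
For $\epsilon=0$ there is an orbit $z(t)\mathbf e$ with $\dot z^2=1-z^d$. It leaves the origin at $t=0$, stops at $z=1$ at a time $T$, and returns at time $2T$.

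Let $\Sigma$ be the section $z=\frac12$ of (4.2) near the outgoing part of this orbit. Given a point of $\Sigma$, keep its transverse position and momentum and the energy, and follow the motion backwards *with the Coulomb term switched off*, until $\mathbf r\cdot\mathbf p=0$. Label the point by the values there of
$$\mathbf k=\mathbf p/|\mathbf p|,\qquad \mathbf b=|\mathbf p|\,\mathbf r.$$
Since $\mathbf r\cdot d\mathbf p=\mathbf b\cdot d\mathbf k$ on $\mathbf r\cdot\mathbf p=0$, this identifies $\Sigma$ canonically with a neighbourhood of $(\mathbf b,\mathbf k)=(0,\mathbf e)$ in $T^*S^{n-1}$. We use local coordinates $\theta_i$ for $\mathbf k$, centred at $\mathbf e$, with conjugate momenta $b_i$. The symbol $O_j$ denotes terms of degree at least $j$ in $(\mathbf b,\epsilon)$.

Two analytic maps act on the variables $(b,\theta,\epsilon)$.

• The map $R$ follows the full flow out to the turning region and back to $z=\frac12$, and then reverses the momentum. It is a real anti-symplectic involution which fixes $\epsilon$.

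• Let $\zeta=e^{2\pi i/d}$. The map $Z$ follows the full flow in complex time, while $z$ moves clockwise along $|z|=\frac12$ to $\zeta^{-1}/2$. It then multiplies $\mathbf r,r,\epsilon$ by $\zeta$, which preserves (4.2). It multiplies the symplectic form by $\zeta$. Without the Coulomb term the flow is holomorphic over the disc $|z|<1$, so
$$Z(\mathbf b,\mathbf k,\epsilon)=(\zeta\mathbf b,\mathbf k,\zeta\epsilon)+O(\epsilon^{d+1}). \tag{4.3}$$

After scaling, each $F\in\mathcal F$ depends only on $\mathbf r/\epsilon$, $r/\epsilon$ and $p_ip_j/\epsilon^d$. It therefore induces a meromorphic germ $\hat F(b,\theta,\epsilon)$ which is invariant under both $R$ and $Z$. Let $\mathcal C$ be the algebra of complex formal power series in $(b,\theta,\epsilon)$ which Poisson commute with every $\hat F$.

**Lemma 2.** *The algebra $\mathcal C$ is Poisson commutative, and is stable under $R$ and $Z$. If a composition $N$ of $R$ and $Z^{\pm1}$ is canonical and fixes $\epsilon$, then the logarithm of its unipotent part is the Hamiltonian vector field of an element of $\mathcal C$.*

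*Proof.* The sections $\Sigma$, moved by the flow and with $\epsilon$ varying, fill an open set of phase space. By Lemma 1, the common kernel of the $d\hat F$ at fixed $\epsilon$ is isotropic. This is a statement of linear algebra over the meromorphic germs, so it persists over the fraction field of formal series. The Hamiltonian vector fields of elements of $\mathcal C$ lie in this kernel, and hence these elements commute. Stability follows from the invariance of the $\hat F$.

On jets of every order, $N$ has compatible Jordan decompositions $N=N_se^{\mathsf X}$. For every integer $j$, the operator $N^j$ preserves products, brackets and $\epsilon$, and satisfies $Q\,N^jP=P\,N^jQ$ when $\hat F=P/Q$. To any finite order, each of these identities says that an exponential polynomial in $j$ vanishes. It therefore survives when the exponentials are replaced by $1$, that is, it holds for $e^{j\mathsf X}$. Differentiating at $j=0$ shows that $\mathsf X$ is a derivation which preserves the bracket and annihilates $\epsilon$ and every $\hat F$. So $\mathsf X$ is generated by an element of $\mathcal C$. ∎

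### C. The Coulomb holonomy

The map $Z^d$ is the holonomy around the full circle $|z|=\frac12$, and it is the identity for $\alpha=0$. Take $z$ as time, with Hamiltonian $-p_z$. The Coulomb term changes this Hamiltonian by $-\alpha/(rp_z)+O(\alpha^2)$. To first order in $\alpha$, the generator of $Z^d$ is therefore a non-zero multiple of $\alpha\Delta$, where
$$\Delta=\frac1{2\pi i}\oint\frac{dt}r$$
is computed along the orbit without Coulomb term. Since $a\ne0$, Lemma 2 gives
$$\Psi=\Delta-1+O(\epsilon^{d+1})\in\mathcal C. \tag{4.4}$$

The contour surrounds the two zeros of $r^2$ near $t=0$. Rescaling $\mathbf r$ and $t$ shows that $\Delta(s\mathbf b,\mathbf k,s\epsilon)$ is the same integral for the orbit $(\mathbf b,\mathbf k)$ in the potential $s^dV_\epsilon$. Thus only degrees divisible by $d$ occur in $\Delta$.

On a free orbit $\mathbf r=\mathbf b+t\mathbf k$ we have $\Delta=1$. A small potential $W$ produces a deviation $\delta\mathbf r$ with $\delta\ddot{\mathbf r}=-\nabla W$ and $\mathbf k\cdot\delta\dot{\mathbf r}=-W$. Using $t/r^3=-\frac d{dt}r^{-1}$ and $1/r^3=\ddot r/b^2$, and integrating by parts, we get
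$$-\oint\frac{\mathbf r\cdot\delta\mathbf r}{r^3}\,dt=\oint\Big(W+\frac{r^2}{b^2}\,\mathbf b\cdot\nabla W\Big)\frac{dt}r.$$
The substitution $t=i|\mathbf b|\sin\chi$ then yields
$$\Delta=1+\sum_j\epsilon^{d-j}\Phi_j+O_{2d},\qquad \Phi_j=\mathcal TV_j, \tag{4.5}$$
$$\mathcal TW=\frac1{2\pi}\int_0^{2\pi}\big[W+\cos^2\!\chi\;\mathbf b\cdot\nabla W\big]\big(\mathbf b+i|\mathbf b|\sin\chi\;\mathbf k\big)\,d\chi. \tag{4.6}$$

**Lemma 3.** *Let $W$ be a real homogeneous polynomial of degree $j\ge1$. Then $\mathcal TW$ is a real polynomial in $(\mathbf b,\mathbf k)$, even in $\mathbf k$ and of degree $j$ in $\mathbf b$.*

*(a) For $\mathbf b,\mathbf k$ in a given plane, with complex coordinate $w$, the function $\mathcal TW$ of $\mathbf b$ is obtained from the restriction of $W$ to that plane by*
$$w^l\bar w^m\mapsto\mu_{lm}\,w^l\bar w^m,\qquad \mu_{lm}=\frac{(2l+1)!!\,(2m+1)!!}{(l+m+1)!}.$$

*(b) If $\mathcal TW(\dot{\mathbf k},\mathbf k)=O(t^j)$ along a great circle $\mathbf k(t)$, then on its plane $W$ is a multiple of $P_j$ with axis $\mathbf k(0)$.*

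*(c) If a formal series $g(\theta)$ commutes with $\mathcal TW$, then $\nabla g\cdot\nabla W=0$, the gradients being taken on the sphere.*

*(d) For $n\ge3$, if $b^{2m}$ divides $\mathcal TW$, then $r^{2m}$ divides $W$.*

*Proof.* Only even powers of $i|\mathbf b|\sin\chi$ survive in (4.6), which gives the first assertions.

(a) At the argument of (4.6), $w$ and $\bar w$ are multiplied by $1\mp\sin\chi$. The mean of $(1-\sin\chi)^l(1+\sin\chi)^m$ is $I_{lm}=(2l-1)!!(2m-1)!!/(l+m)!$, and $I_{lm}+lI_{l,m+1}+mI_{l+1,m}=\mu_{lm}$.

(b) The hypothesis says that the binary form $\mathcal TW$ is a multiple of $(\mathbf k(0)\cdot\mathbf b)^j$. With $z=\operatorname{Re}w$, we have $P_j\propto\sum_l\binom{2j+2}{2l+1}w^l\bar w^{j-l}$. By (a), $\mathcal TP_j\propto(w+\bar w)^j$, and $\mathcal T$ is injective.

(c) The field $\mathbf v=\nabla g$ solves $\mathbf v\cdot\partial_{\mathbf b}\mathcal TW\equiv0$. This is a linear algebraic system with real analytic coefficients. Its formal solutions are spanned, over the fraction field, by real analytic ones, so we may assume that $\mathbf v$ is real analytic. Along a great circle with $\dot{\mathbf k}(0)=\mathbf v(\mathbf k(0))\neq0$,
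$$\mathcal TW(\dot{\mathbf k},\mathbf k)=\mathcal TW(\dot{\mathbf k}-\mathbf v(\mathbf k),\mathbf k)=O(t^j).$$
By (b), $W$ is even about $t=0$ on this circle, so $\mathbf v\cdot\nabla W=0$.

(d) Write $W=r^{2l}W'$ with $W'$ not divisible by $r^2$. Then $b^{-2l}\mathcal TW$ is the mean of $\cos^{2l}\!\chi\,[(2l+1)W'+\cos^2\!\chi\,\mathbf b\cdot\nabla W']$. At a complex null vector $\mathbf b$ this is a positive multiple of $W'(\mathbf b)$. For $n\geq3$, every null vector is orthogonal to some real $\mathbf k$. If $l<m$, then $W'$ would vanish on the null cone, which is a contradiction. ∎

Finally, denote by $f_j$ the part of degree $j$ in $(\mathbf b,\epsilon)$ of a series $f\in\mathcal C$. For $0\le j<d$, equation (4.3) gives
$$\Pi_jf:=\frac1d\sum_{m=0}^{d-1}\zeta^{-jm}f\circ Z^m=f_j+O_{j+1}\in\mathcal C. \tag{4.7}$$
Hence all these components $f_j$ commute with each other and with $\sum_j\epsilon^{d-j}\Phi_j$.

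## V. The maxima of the trap

### A. The linearized return map

In suitable orthonormal coordinates,
$$U=\tfrac12+\tfrac d4\sum_i(\lambda_i-1)\theta_i^2+\dots,\qquad \lambda_i\le1.$$
For $\epsilon=0$, the transverse linearized motion splits into the equations
$$\ddot\xi+\tfrac d2\lambda\,z^{d-2}\xi=0,\qquad \lambda=\lambda_i,$$
with $\xi(0)=b_i$ and $\dot\xi(0)=\theta_i$. Let $\phi,\psi$ be the solutions with initial data $(1,0)$ and $(0,1)$. The linear part of $R$ acts on each block by
$$b_i\mapsto\phi(2T)\,b_i+\psi(2T)\,\theta_i,\qquad \theta_i\mapsto-\dot\phi(2T)\,b_i-\dot\psi(2T)\,\theta_i. \tag{5.1}$$
We need three facts.

**(i)** If $\lambda=1$, then $\psi=z$. So $b_i\mapsto-b_i$ and $\theta_i\mapsto\theta_i-\dot\phi(2T)b_i$.

**(ii)** If $\lambda<1$, then $\psi(2T)>0$, by Sturm comparison with $z$.

**(iii)** If $d\ge3$ and $0<\lambda\le1$, then $\dot\phi(2T)\ne0$. Indeed, $\dot z$ solves the equation with $\lambda=d-1$ and first vanishes at $T$. By comparison, $\phi>0$ on $[0,T]$, and hence $\dot\phi(T)<0$. The Wronskian of $\phi(t)$ and $\phi(2T-t)$ gives $\dot\phi(2T)=2\phi(T)\dot\phi(T)$.

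Let $l$ be the number of indices with $\lambda_i=1$.

### B. The manifold of maxima

**Proposition 2.** *Near $\mathbf e$, the maxima of $U$ form an analytic manifold $\Gamma$ of dimension $l$.*

*Proof.* This is clear if $l=0$ or $d=2$, so let $l\ge1$ and $d\ge3$. Apply Lemma 2 to $N=ZRZ^{-1}R$. At $\epsilon=0$ its linear part is block diagonal. On each block with $\lambda_i=1$ it is the shear
$$\theta_i\mapsto\theta_i-(1-\zeta^{-1})\,\dot\phi(2T)\,b_i,$$
which is non-trivial by (iii). After normalization we obtain $G\in\mathcal C$ with
$$G_2\big|_{\epsilon=0,\ \theta=0}=\sum_i\gamma_ib_i^2,\qquad \gamma_i=1\ \text{ whenever }\lambda_i=1. \tag{5.2}$$

We claim that $f_0(\theta)$ is constant for every $f\in\mathcal C$. Otherwise, let $\varphi$ be its lowest non-constant Taylor form. By (4.7), $f_0$ commutes with $G_2$. So (5.2) shows that $\varphi$ involves only the $\theta_i$ with $\lambda_i<1$. But $f_0$ also commutes with $\Phi_d$, and Lemma 3(c) gives $\sum_i(\lambda_i-1)\theta_i\partial_i\varphi=0$. This operator multiplies each monomial of $\varphi$ by a negative number, which is a contradiction.

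Now set $\epsilon=0$, and let $\beta_i(\theta)$ be the $b$-components of $R(0,\theta)$. By (i) and (ii), the equations $\beta_i=0$ for the indices with $\lambda_i<1$ define an analytic manifold $\Gamma$ of dimension $l$, tangent to the directions with $\lambda_i=1$.

By the claim, $(\Pi_2G)\circ R$ vanishes at $b=0$. On $\Gamma$ this reads
$$\sum_{\lambda_i=\lambda_j=1}h_{ij}\,\beta_i\beta_j=0,\qquad h_{ij}(0)=\delta_{ij}.$$
The $\beta_i$ are real, so their lowest Taylor terms cannot cancel. Thus all $\beta_i$ vanish on $\Gamma$.

So $\Gamma$ consists of the directions near $\mathbf e$ in which an orbit launched from the origin returns there. The involution $R$ preserves $\Gamma$, and by (i) it is tangent to the identity on $\Gamma$. It therefore fixes $\Gamma$ pointwise. Each of these orbits consequently stops on the surface $V_d=\frac12$, where $r\geq1$, and retraces its path.

The action $\int\mathbf p\cdot d\mathbf r$ is constant along this family, since the energy and the endpoints are fixed. Along the outward half of each orbit we thus have equality in
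$$\int\sqrt{1-2V_d}\;|d\mathbf r|\ \ge\ \int_0^1\sqrt{1-r^d}\,dr.$$
As $2V_d\le r^d$, equality forces the orbit to be a ray through a maximum of $U$. Conversely, every such ray returns to the origin. ∎

The analysis of Section V.A applies at every point of $\Gamma$. The directions with $\lambda=1$ are tangent to $\Gamma$, and those with $\lambda<1$ are normal to it.

### C. Normal planes

**Proposition 3.** *Let $\mathbf e'\in\Gamma$, and let $\boldsymbol\nu$ be a unit normal to $\Gamma$ at $\mathbf e'$ in the sphere. On the plane spanned by $\mathbf e'$ and $\boldsymbol\nu$, every $V_j$ is a multiple of $P_j$ with axis $\mathbf e'$.*

*Proof.* Take Fermi coordinates, $s$ along $\Gamma$ and $y$ normal to it, with conjugate momenta $\sigma$ and $\eta$. Assign weight $0$ to $s$, weight $1$ to $y$ and $\eta$, and weight $2$ to $\sigma$ and $\epsilon$. The Poisson bracket lowers weights by $2$.

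At $\epsilon=0$, the map $R$ fixes $\Gamma$ pointwise and has a block diagonal differential there. So, up to terms of higher weight,
$$R:\quad s\mapsto s,\qquad (y,\eta)\mapsto\varrho_s(y,\eta),\qquad \sigma\mapsto-\sigma+\epsilon\,\tau(s)+Q_s(y,\eta).$$
Here $\varrho_s$ consists of the blocks (5.1) with $\lambda<1$, the function $\tau$ is real, and $Q_s$ is quadratic.

A monomial of $\epsilon^{d-j}\Phi_j$ has weight $2d-\deg_\eta+\deg_y$. The remainders in (4.4) and (4.5) have weight at least $2d$.

Suppose that $\Psi$ has terms of weight less than $2d$. Among the terms of lowest weight, let $\Theta(y,\eta;s,\sigma,\epsilon)$ collect those of lowest degree in $(y,\eta)$. It is real and analytic in $s$, and each of its monomials has higher degree in $\eta$ than in $y$.

By Lemma 2, $\{\Psi,\Psi\circ R\}=0$. Take the part of lowest weight, and in it the part of lowest degree in $(y,\eta)$. This gives
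$$\big\{\Theta(y,\eta;s,\sigma,\epsilon),\ \Theta(\varrho_s(y,\eta);s,-\sigma+\epsilon\tau,\epsilon)\big\}_{y,\eta}=0. \tag{5.3}$$
Put $\epsilon=1$ and $\sigma=\frac12\tau+i\sigma'$, choosing real $s,\sigma'$ for which $\Theta\neq0$. Then $-\sigma+\tau=\bar\sigma$.

In an orthonormal frame adapted to the blocks, set $w_i=\eta_i/\sqrt{\psi_i(2T)}$ and $\bar w_i=w_i\circ\varrho_s$. By (ii), these are real linear coordinates, with $\{w_i,\bar w_j\}=\delta_{ij}$ up to a common sign. Every monomial of $\Theta$ has higher degree in $w$ than in $\bar w$. So $\Theta=\sum_{m>0}\Theta_m$, where $m$ is the difference of the two degrees.

Now let $w$ be complex, and let $\bar w$ be its complex conjugate. The second entry in (5.3) becomes $\bar\Theta$, and (5.3) says that
$$\sum_i\big(|\partial_{w_i}\Theta|^2-|\partial_{\bar w_i}\Theta|^2\big)=0.$$
Integration by parts against the Gaussian $e^{-|w|^2}$ turns the left side into
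$$\int\bar\Theta\,\sum_i\big(w_i\partial_{w_i}-\bar w_i\partial_{\bar w_i}\big)\Theta\;e^{-|w|^2}=\sum_{m>0}m\int|\Theta_m|^2e^{-|w|^2}>0,$$
which is a contradiction.

Hence all weights are at least $2d$, and $\Phi_j|_{\sigma=0}$ vanishes to order $j$ in $y$. By the Gauss lemma, a normal great circle and its velocity are given by $y=t\nu$, $\eta=\nu$, $\sigma=0$. Lemma 3(b) completes the proof. ∎

## VI. No further integrable perturbations

### A. An isolated maximum, $l=0$

Every plane through $\mathbf e$ is now a normal plane. Since $P_j(\mathbf e)=1$, Proposition 3 gives $V=\sum_jV_j(\mathbf e)P_j$. This is family (A) with $\gamma=0$.

### B. The intermediate case, $1\le l\le n-2$

Put $\mathbf k=\cos t\;\mathbf e'+\sin t\;\boldsymbol\nu$. By Proposition 3,
$$U(\mathbf k)=\tfrac12P(t),\qquad P(t)=2^{-d-1}\big[(\cos t+1)^{d+1}-(\cos t-1)^{d+1}\big].$$
Thus $\nabla U=\frac12P'(t)\,\partial_t\mathbf k$ for small $t>0$, and by analyticity for all $t$.

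Move $\mathbf e'$ along a principal direction $\mathbf v$ of $\Gamma$, with principal curvature $\varkappa$, keeping $\boldsymbol\nu$ parallel in the normal bundle. Then
$$\delta\mathbf k=(\cos t-\varkappa\sin t)\,\mathbf v,\qquad \delta\,\partial_t\mathbf k=-(\sin t+\varkappa\cos t)\,\mathbf v.$$
At the point $t_0\in(0,\pi)$ with $\cot t_0=\varkappa$, the first variation vanishes and the second does not. Hence $P'(t_0)=0$.

But $P'$ vanishes in $(0,\pi)$ only for even $d$, and then only at $\pi/2$. So $d$ is even and $\Gamma$ is totally geodesic. It is open in the unit sphere of a subspace $Y$ of dimension $l+1$, and $V_d=\frac12P_d$ with $z$ replaced by the length of the projection of $\mathbf r$ on $Y$. If $\mathbf x$ is the component of $\mathbf r$ in $X=Y^\perp$, then
$$2V_d=r^d-\tfrac{d+1}4\,r^{d-2}x^2+O(x^4). \tag{6.1}$$
The normal value of $\lambda$ is therefore $(d-1)/2d$.

• Let $d=2$. Then $V_2$ is the oscillator in (1.3), and Proposition 3 shows that $V_1$ vanishes on $X$. This is family (B).

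• Let $d\ge4$. We show that this cannot happen. Set $\epsilon=0$, and restrict to a subspace spanned by $\mathbf e$, a second direction in $Y$, and one direction in $X$. It is the fixed set of a reflection symmetry, so $\{\Delta,\Delta\circ R\}=0$ still holds.

Now $s$ is the longitude, $y$ is the latitude, and $\sigma$ is a conserved angular momentum which $R$ reverses. The function $\Delta$ is independent of $s$. By the two reflections it is even in $\sigma$ and even in $(y,\eta)$. Only degrees in $(\eta,\sigma)$ divisible by $d$ occur in it. Its quadratic part in $(y,\eta)$ is therefore
$$q_\sigma=\sigma^dC_1(\sigma^d)\,y^2+\sigma^{d-2}C_2(\sigma^d)\,\eta^2.$$
At $\eta=0$ we have $b^2=\sigma^2/\cos^2y$. Then (6.1) and Lemma 3(a) give, with $j=d/2$,
$$2\Phi_d=\frac{\sigma^d}{\cos^dy}\Big[\mu_{jj}+\frac{d+1}8\big(\mu_{j+1,j-1}-\mu_{jj}\big)\sin^2y\Big]+O(y^4).$$
As $\mu_{j+1,j-1}>\mu_{jj}$, we have $C_1(0)>0$.

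The exponents of $\sigma$ in the two terms of $q_\sigma$ are distinct modulo $d$. So the leading term of $q_\sigma$ as $\sigma\to0$ is a multiple of $y^2$ alone, or of $\eta^2$ alone. The identity $\{\Delta,\Delta\circ R\}=0$ requires this term to commute with its image under (5.1). This means $\dot\phi(2T)=0$ or $\psi(2T)=0$, contrary to (iii) and (ii).

### C. A spherical leading term, $l=n-1$

Now $V_d=\frac12r^d$, with $d$ even. For $d=2$, the potential is $\frac12S_1$ for a suitable $\mathbf c$. Let $d\ge4$.

At $\epsilon=0$, the map $N=ZRZ^{-1}R$ preserves all angular momenta, so $G$ commutes with them. By (5.2), $G_2=b^2$ at $\epsilon=0$. Integrating the torque along a radial orbit gives
$$R:\quad \mathbf k\mapsto\mathbf k+O_1,\qquad \mathbf b\mapsto-\mathbf b+\epsilon\,C\,\nabla V_{d-1}(\mathbf k)+O_2,$$
where $C$ is a constant and the gradient is spherical.

Take the part of degree two of $\frac12\big(\Pi_2G+(\Pi_2G)\circ R\big)$, and put $\epsilon=1$. We obtain
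$$h=b^2+g_1+g_0(\theta),\qquad g_1=-C\,\mathbf b\cdot\nabla V_{d-1}(\mathbf k),\qquad \{h,\mathcal TV\}=0. \tag{6.2}$$
The last relation is linear in $V$, so we may normalize $\Phi_d=b^d$. The function $\mathcal TV-h^{d/2}$ commutes with $h$, so its part of highest degree in $\mathbf b$ commutes with $b^2$.

*Step 1.* The part of degree $d-1$ is $\Phi_{d-1}-\frac d2b^{d-2}g_1$. It is constant along geodesics. It is also odd in $\mathbf b$ and even in $\mathbf k$, so it changes sign after half a great circle. Hence
$$\Phi_{d-1}=\tfrac d2\,b^{d-2}g_1. \tag{6.3}$$

*Step 2: $g_0$ is constant.* The part of degree $d-2$,
$$\Phi_{d-2}-\tfrac d2\,b^{d-2}g_0-\tbinom{d/2}2\,b^{d-4}g_1^2,$$
is a formal Killing tensor of the sphere. The Killing equation is analytic and of finite type, so this tensor converges. Every Killing tensor of the sphere is a polynomial in the Killing vectors [14], that is, in $\mathbf b\wedge\mathbf k$. Averaging over unit vectors $\mathbf b\perp\mathbf k$ shows that $g_0$ is a polynomial in $\mathbf k$.

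Let $V_j$ be the lowest non-zero part of $V$. The part of lowest degree in (6.2) gives $\{g_0,\Phi_j\}=0$. By Lemma 3(c), $\nabla g_0\cdot\nabla V_j=0$ on the sphere. We claim that one of the two functions is then constant on the sphere.

For $n=2$ this is immediate. For $n\ge3$, represent them by polynomials $F,F'$ whose top forms, of degrees $m,m'$, are not divisible by $r^2$. The product of the spherical gradients is represented by $\nabla F\cdot\nabla F'-(\mathbf r\cdot\nabla F)(\mathbf r\cdot\nabla F')$. If $mm'\ne0$, its top form is $-mm'$ times the product of the two top forms. This is not divisible by the irreducible polynomial $r^2$, so the product cannot vanish on the sphere. The claim follows.

If $V_j$ is constant on the sphere, then $\Phi_j\propto|\mathbf b|^j$, and $\{g_0,\Phi_j\}=0$ makes $g_0$ constant too. In both cases we may take $g_0=0$.

*Step 3: $g_1=2\,\mathbf c\cdot\mathbf b$ for some $\mathbf c$.* For $n\ge3$, equation (6.3) and Lemma 3(d) show that $V_{d-1}$ is $r^{d-2}$ times a linear form. Lemma 3(a) and (6.3) then give the assertion.

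For $n=2$, write $g_1=b\,g(\theta)$, where $g$ is a trigonometric polynomial with odd harmonics only. The part of lowest degree in (6.2) is now $\{g_1,\Phi_j\}=0$. If $g\ne0$, it gives $\Phi_j\propto g_1^j$. Since $\Phi_j$ has trigonometric degree at most $j$, the function $g$ is a first harmonic.

As $\mu_{mm}=\mu_{m,m-1}$, equation (6.3) now shows that
$$V\propto r^d+d\,r^{d-2}\,\mathbf c\cdot\mathbf r+\dots,\qquad \{\mathcal TV,\ b^2+2\,\mathbf c\cdot\mathbf b\}=0. \tag{6.4}$$

*Step 4.* The potentials $S_m$ of (2.2), with the same $\mathbf c$, are integrable by Section II. Applying Steps 1–3 to them shows that $\mathcal TS_m$ also commutes with $b^2+2\mathbf c\cdot\mathbf b$. For $m=1$ this follows directly from Lemma 3(a).

Subtract from $V$ a combination of the $S_m$, chosen so that the difference $W$ has least degree. If that degree is $m'\ge1$, then $\mathcal TW_{m'}$ commutes with $b^2$. By Lemma 3(a), $W_{m'}$ is constant on every great circle, so $m'$ is even and $W_{m'}\propto r^{m'}$. Subtracting a multiple of $S_{m'/2}$ lowers the degree, which is a contradiction.

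So $W$ is constant, and $V$ belongs to family (A) with $\gamma=1$. The Theorem is proved. ∎

## VII. Return to three dimensions

For $n=3$, the complete list is as follows, up to a rotation and an additive constant.

| Trap | Structure | Integrals besides $H$ |
|---|---|---|
| polynomial in $r^2$ | spherical separation | $L^2$, $L_z$ |
| combination of the $P_j$ | parabolic separation | quadratic $K$, $L_z$ |
| combination of the $S_j$, $\mathbf c\neq0$ | spheroidal separation | quadratic $K$, $L_z$ |
| $\frac\kappa2(x^2+4y^2+4z^2)-Ez$ | no axial symmetry if $E\ne0$ | quadratic $K$, quartic $J$ |

In the last row, (3.1) reads
$$K=E\,(A_z-\kappa x^2z)+\tfrac12E^2(x^2+y^2)-2\kappa L_x^2 .$$
It replaces the angular momentum $L_x$, whose conservation is destroyed by the field.

• *Harmonic traps.* A Coulomb centre in a triaxial harmonic trap and a uniform electric field is integrable exactly when the frequency ratios are 1:1:1, 1:1:2 or 1:2:2, and the field lies in the eigenspace of the highest frequency. Displacing the Coulomb centre from the centre of the trap is equivalent to such a field.

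• *Axial traps in a magnetic field.* Let $V(\rho^2,z)$ be a polynomial, and let a constant magnetic field point along the $z$ axis. The Hamiltonian differs from (1.1) with potential $V+\frac12\omega_L^2\rho^2$ by a multiple of $L_z$. A third independent integral of our class, commuting with $L_z$, therefore exists exactly when this potential belongs to family (A) with axis $z$, or is the $\tau=1/2$ oscillator. Here we use that a potential with two different symmetry axes through the origin is central.

## VIII. Conclusion

The problem raised in [1], of which perturbations preserve a Runge-Lenz-type dynamical symmetry, is solved for completely integrable polynomial traps, in every dimension and for integrals of every order. Every such trap which is not quadratic is separable. The isolated value $\tau=1/2$ belongs to a larger family, in which axial symmetry can be given up.

Our results are classical, and the quantum problem is not treated. The class of integrals contains all those built from Killing tensors, but is narrower than the meromorphic class used in [6] for the axially symmetric oscillator. Non-polynomial traps and tilted magnetic fields also lie outside the Theorem.
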